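# Minimal affinizations of representations of quantum groups: a fermionic formula for the $U_q(\mathfrak g)$-module structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Kirillov–Reshetikhin fermionic formula to minimal affinizations. Each $U_q(\mathfrak g)$-multiplicity is the number of rigged configurations satisfying explicit linear inequalities along paths in the Dynkin diagram. We prove the formula, with its grading, for the current algebra modules expected to be the graded limits, for every simple $\mathfrak g$ and every highest weight. It decomposes all regular minimal affinizations of classical type and of type $G_2$, and multi-parameter families in types $E_6,E_7,E_8,F_4$.

## Introduction

Chari [4] introduced minimal affinizations as the smallest irreducible $U_q(\hat{\mathfrak g})$-modules with a given highest weight $\lambda$. In [5] she showed that in type $B_2$ they decompose under $U_q(\mathfrak g)$ as $\bigoplus_{0\le 2\ell\le\lambda_2}V(\lambda-2\ell\omega_2)$.

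Two kinds of result have appeared since. When $\lambda$ is a multiple of a fundamental weight, one positive formula holds in all types. It was conjectured in [13], [11] and proved by Nakajima [20], Hernandez [12] and Di Francesco–Kedem [7].

For other weights the answers depend on the type. Moura [17] conjectured presentations of the graded limits. Naoi [21], [22] proved them in the regular classical cases and expressed the characters by Demazure operators; see Sam [24] for multiplicity formulas. Li and Naoi [15] gave a polyhedral formula in type $G_2$. There are partial results in types $E_6$ [18] and $F_4$ [8], and recent geometric realizations of certain minimal affinizations [23].

This paper gives a single positive formula for arbitrary highest weights. Theorem 2.1 computes the graded multiplicities of Moura's modules, in the form (1) below, in every type. Theorem 2.2 applies this to minimal affinizations. In type $E$, for example, it decomposes those whose highest weight is supported on any two nodes, or anywhere on one arm of the diagram. For the other regular weights of type $E$ we obtain only an upper bound. We do not treat the irregular minimal affinizations, or those of type $F_4$ outside Theorem 2.2.

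The proof begins with the function spaces of Feigin–Stoyanovsky [9] and Ardonne–Kedem [1], which Barth and Kus [2] have applied to other prime modules in type $A$. It ends with an extension of the constant term argument of [7]. The new ingredients are the inequalities, a geometric proof that they are sharp, and the convexity lemma needed for that extension.

## 1 Quantum affine algebras and current algebras

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Let $d_i$ be coprime positive integers with $(d_ia_{ij})$ symmetric, and put $r=\max d_i$. We write $\lambda=\sum\lambda_i\omega_i$, $x_+=\max(x,0)$, and $f_\alpha\in\mathfrak n^-$ for the root vectors, with $f_i=f_{\alpha_i}$. For $J\subset I$, let $\mathfrak n_J$ be generated by the $f_j$ with $j\in J$.

Let $q$ be transcendental. As in [5], $m_\mu(V)$ denotes the multiplicity of $V(\mu)$ in $V$.

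A dominant weight is *regular* unless $\mathfrak g$ has type $D$ or $E$ and the weight vanishes at the trivalent node but on none of the three legs. Let $V$ be a minimal affinization of a regular weight $\lambda$. By the classification in [6], the Dynkin diagram has an orientation with the following properties, which we call *adapted* to $V$.

- It is linear if there is no trivalent node. Otherwise two legs point towards that node and the third points away.
- For each directed path $J$, the highest weight vector generates a minimal affinization over $U_q(\hat{\mathfrak g}_J)$.
- If the support of $\lambda$ lies on a path, it lies on a directed path.

For any orientation $\Omega$, let $R_\Omega$ be the set of roots $\alpha_{i_1}+\dots+\alpha_{i_m}$, where $m\ge1$ and $i_1\to\dots\to i_m$ is a directed path. For $\lambda$ dominant, let $M_\Omega(\lambda)$ be the $\mathfrak g[t]$-module generated by $v$ with relations
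$$\mathfrak n^+[t]v=0,\quad (ht^k)v=\delta_{k0}\lambda(h)v,\quad f_i^{\lambda_i+1}v=0,\quad (f_\alpha t)v=0\ \ (\alpha\in R_\Omega).\tag{1}$$
It is graded by the degree in $t$. It is finite-dimensional, being a quotient of a local Weyl module.

The *graded limit* $\overline V$ of $V$ is a $\mathfrak g[t]$-module with the same multiplicities as $V$. It is generated by a vector satisfying the first three relations in (1); see [17].

**Theorem 1.1** ([21], [22], [15]). *If $\mathfrak g$ is classical or of type $G_2$, $\lambda$ is regular and $\Omega$ is adapted to $V$, then $\overline V\cong M_\Omega(\lambda)$.*

In types $A,B,C$ the relation $t^2\mathfrak n^-[t]v=0$ follows from (1), because every positive root is a sum of at most two elements of $R_\Omega$.

Let $Q_{i,s}$ be the character of the minimal affinization of $s\omega_i$, and put $u_i=Q_{i,1}$. Then $Q_{i,s}$ is a polynomial in the $u_j$, equal to $u_i^s$ plus monomials of lower weight. For $s\ge1$ put $z_{i,s}=Q_{i,s-1}Q_{i,s+1}/Q_{i,s}^2$.

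**Theorem 1.2** (the $Q$-system; [20], [12]).
$$1-z_{i,s}=Q_{i,s}^{-2}\prod_{j:\,a_{ij}<0}\ \prod_{k=0}^{-a_{ij}-1}Q_{j,\lfloor d_i(s+k)/d_j\rfloor}.\tag{2}$$

## 2 Minimal affinizations and rigged configurations

Fix $\lambda$ and $\Omega$. A *site* is a pair $p=(i,s)$ consisting of a colour $i\in I$ and a length $s\ge1$. Put $|p|=d_is$. For $p'=(j,s')$ set
$$B(p,p')=\frac{a_{ij}}{d_j}\min(|p|,|p'|).$$
This is an integer, symmetric in $p$ and $p'$.

A *configuration* $N$ is a finite collection of *strings*, with $N_p$ strings at the site $p$. Its weight is $\gamma(N)=\sum sN_{i,s}\alpha_i$. We extend $B$ bilinearly and define
$$P_{i,s}=\min(s,\lambda_i)-\sum_{p'}B((i,s),p')N_{p'}.$$
A *rigged configuration* is a configuration with all $P_p\ge0$, together with a multiset of $N_p$ integers in $[0,P_p]$ for each $p$. These integers are the *riggings* $J_\sigma$ of the strings $\sigma$ at $p$. Its *degree* is
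$$\tfrac12B(N,N)+\sum_\sigma(P_\sigma-J_\sigma).$$

A *chain* is a sequence of sites $p_k=(i_k,s_k)$, $1\le k\le m$, such that $i_1\to\dots\to i_m$ is a directed path. A function $c$ from sites to $\mathbb N\cup\{\infty\}$ is *admissible* if every chain satisfies
$$\sum_{k=1}^m d_{i_k}\bigl(c_{p_k}+(s_k-\lambda_{i_k})_+\bigr)\ \ge\ \sum_{k=1}^{m-1}\min(|p_k|,|p_{k+1}|).\tag{3}$$
A family $(J_\sigma)$ is admissible if the function $c_p=\min_{\sigma\text{ at }p}J_\sigma$ is, where $\min\emptyset=\infty$.

Our main results are the following.

**Theorem 2.1.** *For every $\mathfrak g$ and $\Omega$, and all dominant $\lambda,\mu$, the multiplicity of $V(\mu)$ in the degree $d$ part of $M_\Omega(\lambda)$ is the number of admissible rigged configurations of weight $\lambda-\mu$ and degree $d$.*

In type $E$ let $b$ be the trivalent node. In type $F_4$ let $b$ be the short node adjacent to a long one. An *arm* is the union of $\{b\}$ with a component of $I\setminus\{b\}$.

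**Theorem 2.2.** *Let $V$ be a minimal affinization of a regular weight $\lambda$, and let $\Omega$ be adapted to $V$. Then $m_\mu(V)$ is the number of admissible rigged configurations of weight $\lambda-\mu$ in each of these cases:*

*(a) $\mathfrak g$ is classical or of type $G_2$;*

*(b) $\mathfrak g$ has type $E$ or $F_4$ and $\lambda$ is supported on an arm, with $\lambda_i$ even at the short nodes of $F_4$;*

*(c) $\mathfrak g$ has type $E$ and $\lambda$ is supported on two nodes.*

*For every regular weight of type $E$, this number is an upper bound for $m_\mu(V)$.*

**Example.** Take type $B_2$, with $d_1=2$ and $d_2=1$. A nonempty rigged configuration has strings of both colours. Let $\ell$ and $m$ be the greatest lengths in colours $1$ and $2$. Inserting $c_p\le P_p$ in (3) at these two sites gives
$$|m-2\ell|+2\sum s\le0,$$
where $s$ runs over the lengths of the other strings of colour $1$. So there are no such strings, $m=2\ell$, and both riggings are maximal. The condition $P_{2,m}\ge0$ now says that there is only one string of colour $2$ and that $2\ell\le\lambda_2$. The weight is $2\ell\omega_2$. This recovers the theorem of [5], with $V(\lambda-2\ell\omega_2)$ in degree $\ell$.

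We end the section with a finiteness property. Put $\Lambda=\sum d_i\lambda_i$.

**Lemma 2.3.** *Inequality (3) holds automatically if some site of the chain has $|p|\ge\Lambda$ or $c_p\ge\Lambda$.*

*Proof.* The left side is at least $\sum c_{p_k}+\sum|p_k|-\Lambda$. The right side is at most $\sum|p_k|-\max|p_k|$. ∎

Let $\mathcal S$ be the set of sites with $|p|\le C$, where $C\ge\Lambda$ is a multiple of $r$. In indeterminates $z_p$, put $\pi_p(c)=z_p^c(1-z_p)$ for $0\le c<\Lambda$, and $\pi_p(\Lambda)=z_p^\Lambda$. Thus $\sum_{c\ge k}\pi_p(c)=z_p^k$ for $0\le k\le\Lambda$. Define
$$\Phi(z)=\sum_k\Phi_kz^k=\sum_{c}\prod_{p\in\mathcal S}\pi_p(c_p),$$
summed over admissible $c:\mathcal S\to\{0,\dots,\Lambda\}$. By 2.3, $\Phi$ does not depend on $C$.

## 3 A first reduction

Write $M=M_\Omega(\lambda)$, and interpret $\binom{m+n}{n}$ as $(m+1)\cdots(m+n)/n!$ for every integer $m$. This section and the next prove the following.

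**Proposition 3.1.** *(i) Each graded multiplicity of $M$ is at most the number given in 2.1.*

*(ii) We have*
$$[M:V(\mu)]=\sum_k\Phi_k\sum_{\gamma(N)=\lambda-\mu}\ \prod_p\binom{P_p-k_p+N_p}{N_p},\tag{4}$$
*with no restriction on the signs of the $P_p$.*

Let $W=U(\mathfrak n^-[t,t^{-1}])\otimes_{U(\mathfrak n^-[t])}M$ and $f_i(x)=\sum_k(f_it^k)x^{-k-1}$. For $\gamma=\sum\gamma_i\alpha_i$, take $\gamma_i$ variables of colour $i$. Let $\mathcal F_\gamma$ be the space of functions
$$F=\frac{g}{\prod x\ \prod(x-x')}.$$
The first product is over all variables, and the second is over pairs of variables of adjacent colours. The numerator $g$ is a polynomial, symmetric in each colour, such that:

- **(W1)** $g=0$ when $1-a_{ij}$ variables of colour $i$ equal one variable of an adjacent colour $j$;
- **(W2)** $g=0$ when $\lambda_i+1$ variables of colour $i$ are zero;
- **(W3)** for a directed path with $m$ nodes, setting one variable of each of its colours equal to $x$ makes $g$ divisible by $x^{m-1}$.

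**Lemma 3.2.** *The graded dual of $W_{\lambda-\gamma}$ is $\mathcal F_\gamma$. A functional $\xi$ corresponds to the function whose expansion in $|x_1|\gg\dots\gg|x_n|$ is $\xi(f_{i_1}(x_1)\cdots f_{i_n}(x_n)v)$. It factors through $M/\mathfrak n^-M$ exactly when $F=O(x^{-2})$ at infinity in every variable.*

*Proof.* As an $\mathfrak n^-[t]$-module, $M$ has defining relations $f_i^{\lambda_i+1}v=0$ and $(f_\alpha t^k)v=0$ for $\alpha\in R_\Omega$, $k\ge1$. Indeed, these generate a submodule stable under $(\mathfrak h\oplus\mathfrak n^+)[t]$, because a subpath of a directed path is directed.

If we impose only $(f_it^k)v=0$ for $k\ge1$, the dual consists of the functions satisfying (W1). This is the functional realization of [9] and [1, §4].

The vector $f_i^{\lambda_i+1}v$ is detected by $\lambda_i+1$ residues at zero, which gives (W2). The current of a root in $R_\Omega$ of height $m$ is an iterated commutator. It is detected by the iterated residue along the diagonal, which is $g(x,\dots,x;\dots)/x^m$ times a unit at $x=0$. Its positive modes kill $v$ exactly when the pole at $x=0$ is at most simple. This gives (W3).

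The last assertion holds because $M/\mathfrak n^-M=W/\mathfrak n^-[t^{-1}]W$. ∎

A configuration $N$ of weight $\gamma$ defines a diagonal $\Delta_N$: for each string $\sigma$ at $(i,s)$, set $s$ variables of colour $i$ equal to $x_\sigma$. Order the configurations lexicographically, as tuples of partitions.

If $F$ vanishes on $\Delta_{N'}$ for all $N'>N$, the standard zero and pole estimates of [9] and [1, §5] give
$$F|_{\Delta_N}=h\ \prod_\sigma x_\sigma^{-\min(s_\sigma,\lambda_{i_\sigma})}\prod_{\sigma<\tau}(x_\sigma-x_\tau)^{B(\sigma,\tau)}.\tag{5}$$
Here $h$ is a polynomial, symmetric in the strings at each site. These estimates use only symmetry, (W1) and (W2).

**Proposition 3.3.** *The polynomials $h$ occurring in (5) are exactly the linear combinations of symmetrized monomials $\prod x_\sigma^{J_\sigma}$ with $(J_\sigma)$ admissible.*

We first deduce 3.1 from this.

*Proof of 3.1.* A functional on the degree $d$ part of $W$ gives a function of degree $-d-\operatorname{ht}\gamma$. Hence (5) gives
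$$-d=\deg h+\tfrac12B(N,N)-\sum_{i,s}\min(s,\lambda_i)N_{i,s}.\tag{6}$$

(i) The condition at infinity bounds the degree of (5) in $x_\sigma$ by $-2s_\sigma$. This says that $\deg_{x_\sigma}h\le P_\sigma$. In particular, if $h\neq0$ then $P_p\ge0$ at the occupied sites.

The function $s\mapsto P_{i,s}$ is concave between occupied lengths, vanishes at $0$, and equals $\mu_i$ for large $s$. So all $P_p\ge0$. Now (i) follows from 3.3 and (6).

(ii) Let $H_\lambda(\zeta)=\sum\dim W_{\lambda-\gamma}[d]\,\zeta^{-d}e^{-\gamma}$. Consider the monomial symmetric polynomials in $N_p$ variables whose least exponent, truncated at $\Lambda$, is $c$. Their generating series is $\pi_p(c)/(\zeta;\zeta)_{N_p}$, evaluated at $z_p=\zeta^{N_p}$. Thus 3.3 gives
$$H_\lambda(\zeta)=\sum_Ne^{-\gamma(N)}\,\zeta^{\frac12B(N,N)-\sum\min(s,\lambda_i)N_{i,s}}\ \frac{\Phi((\zeta^{N_p})_p)}{\prod_p(\zeta;\zeta)_{N_p}}.$$

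By the PBW theorem, $H_\lambda$ is the normalized graded character of $M$ times
$$H_0=\prod_{\alpha>0,\ k\ge1}(1-\zeta^ke^{-\alpha})^{-1}.$$
The coefficients are rational in $\zeta$, and Euler's identities give $H_0(\zeta)H_0(\zeta^{-1})=\prod_{\alpha>0}(1-e^{-\alpha})$. By Weyl's formula, $[M:V(\mu)]$ is therefore the coefficient of $e^{\mu-\lambda}$ in $H_\lambda(\zeta)H_0(\zeta^{-1})$ at $\zeta=1$. This device is due to Mozgovoy [19].

Since $\Phi=1$ when $\lambda=0$, the coefficient is
$$\sum_k\Phi_k\sum_N\zeta^{-\frac12B(N,N)}\prod_p\ \sum_{n'+n''=N_p}\frac{\zeta^{(k_p-P_p)n'}}{(\zeta;\zeta)_{n'}(\zeta^{-1};\zeta^{-1})_{n''}}.$$
The inner sum is the coefficient of $x^{N_p}$ in $(\zeta x;\zeta)_\infty/(\zeta^{k_p-P_p}x;\zeta)_\infty$. This quotient is a finite product, equal to $(1-x)^{k_p-P_p-1}$ at $\zeta=1$. ∎

## 4 Proof of Proposition 3.3

We first show that the inequalities are necessary. Give each variable of colour $i$ the weight $d_i$. The *order* of a polynomial is the least weight of its monomials. This extends to a valuation on rational functions.

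**Lemma 4.1.** *If $\gamma$ is supported on a directed path $J$, every $F\in\mathcal F_\gamma$ has order at least $-\sum d_i\gamma_i$.*

*Proof.* Expand $F$ with the variables of short colours largest. It suffices to show that a product of modes $f_it^k$, with the long ones on the right, kills $v$ whenever $\sum d_ik>0$.

If $J$ has type $A$, then $t\mathfrak n_J[t]v=0$, and the claim follows from the PBW theorem.

Otherwise write $J=L\sqcup S$, where $L$ consists of the long nodes, and let $i\in L$ and $j\in S$ be adjacent. Let $\mathfrak a\subset\mathfrak n_S$ and $\mathfrak a'\subset\mathfrak n_L$ be the abelian ideals generated by $f_j$ and $f_i$.

Apply the PBW theorem to $\mathfrak n_L[t^{\pm1}]$ and $\mathfrak n_S[t^{\pm1}]$. Negative modes of $\mathfrak n_{L\setminus i}$ and nonpositive modes of $\mathfrak n_S$ can be moved to the far left. Positive modes of $\mathfrak n_{S\setminus j}$ commute with $\mathfrak n_L[t^{\pm1}]$ and kill $v$. It therefore suffices to show that, for $w\in U(\mathfrak n_L)v$ and
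$$A=\sum_{m\ge1}A_m(Xt)^m,\qquad A'=\sum_{k\ge1}A'_k(Y/t)^k\qquad(A_m\in\mathfrak a,\ A'_k\in\mathfrak a'),$$
the series $e^Ae^{A'}w$ has no term $X^HY^K$ with $H>rK$.

Let $\mathfrak u_\ell\subset\mathfrak n_J$ be spanned by the $f_\alpha$ with $\alpha_j$-coefficient $\ell$. All roots of $\mathfrak u_1$ lie in $R_\Omega$, so $t\mathfrak u_1[t]$ kills $w$. Taking brackets, $t^\ell\mathfrak u_\ell[t]$ kills $w$ for every $\ell\ge1$.

As a $\mathfrak g_L$-module, $\mathfrak u_1=\mathfrak a\otimes\mathbb C^{|L|+1}$. Hence there are vectors $e_0,e_1,\ldots\in\mathbb C^{|L|+1}$ with
$$e^Ae^{A'}=e^{A'}\exp\Bigl(\sum_{m\ge1,\,k\ge0}(A_m\otimes e_k)\,t^{m-k}X^mY^k\Bigr).$$

The $\mathfrak g_L$-module $\mathfrak u_\ell$ is a multiple of a single Schur module of $\mathbb C^{|L|+1}$. For $\ell=1,2$ the shapes are $(1)$ and $(1,1)$. The remaining shapes are $(2,1)$ in type $G_2$, and $(1,1,1)$ and $(2,1,1)$ in type $F_4$.

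A nonzero bracket of $\ell$ summands in the exponent involves at least as many distinct $e_k$ as the shape has rows. So its $Y$-degree $K$ is at least $0,1,1,3,3$ in these five cases. In each case $(r-1)K\ge\ell-1$. If its $X$-degree $H$ exceeds $rK$, then its $t$-degree $H-K$ is at least $\ell$, and it kills $w$. The PBW theorem for the bigraded Lie algebra generated by the summands finishes the proof. ∎

*Proof of necessity in 3.3.* Choose strings forming a chain, and expand $F$ with all other variables large. Lemma 4.1 applies to each coefficient. So $F$ has order at least $-\sum|p_k|$ in the variables of the chain, and so does $F|_{\Delta_N}$.

In (5), the factor belonging to two consecutive strings has order $-\min(|p_k|,|p_{k+1}|)$. The other difference factors have order zero. Thus every monomial of $h$ satisfies (3). ∎

For sufficiency we construct functions as equivariant cycle classes. Deriving vanishing conditions from the support of a class is an idea used in [25]. The first equation in (7) comes from the algebras of [10], and related framed quivers occur in [23].

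Put $V_i=\mathbb C^{\gamma_i}$, $n=\operatorname{ht}\gamma$, and
$$E=\bigoplus_i\operatorname{End}V_i\ \oplus\ \bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j)\ \oplus\ \bigoplus_iV_i .$$
Let $Z\subset E$ consist of the triples $(\varepsilon,\psi,v)$ with every $\varepsilon_i$ nilpotent and
$$\psi_{ij}\varepsilon_i^{-a_{ij}}=\varepsilon_j^{-a_{ji}}\psi_{ij},\qquad \varepsilon_j^{\lambda_j}v_j=\sum_{i\to j}\psi_{ij}v_i.\tag{7}$$

Since the diagram is a tree, there are integers $b_i$ with $b_i=b_j+d_j\lambda_j$ whenever $i\to j$. Let $\mathbb C^\times$ act on $\varepsilon_i,\psi_{ij},v_i$ with weights $d_i,0,b_i$. Then $\mathbb G=\prod GL(V_i)\times\mathbb C^\times$ preserves $Z$.

The complexified equivariant Chow ring of $E$ consists of the polynomials in our variables and one further variable $\hbar$ that are symmetric in each colour.

**Lemma 4.2.** *A class $\eta$ pushed forward from $Z$ is divisible by $\hbar^n$, and $g=(\eta/\hbar^n)|_{\hbar=0}$ satisfies (W1)–(W3).*

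*Proof.* Let $T'$ be a subtorus of the diagonal torus $T$. Pull $\eta$ back to the fixed subspace $E^{T'}$. This does not change the polynomial, and gives a class supported on $Z\cap E^{T'}$.

By [3], that class is a polynomial combination of classes of $T$-stable subvarieties of $Z\cap E^{T'}$. Each of these is a homogeneous polynomial in characters trivial on $T'$. Thus $\eta$ vanishes along $\operatorname{Lie}T'$ to order at least the codimension of $Z\cap E^{T'}$ in $E^{T'}$.

Take $\operatorname{Lie}T'=\{\hbar=0\}$. Then $E^{T'}$ consists of diagonal $\varepsilon$, and nilpotency has codimension $n$. This proves divisibility.

Now impose the equations of (W1) or (W2) as well. Nilpotency still defines an irreducible subvariety of codimension $n$, and (7) is a nontrivial further condition on it. So $g$ vanishes there.

Finally, impose $\hbar=0$ and set one variable of each colour of a directed path $1\to\dots\to m$ equal to zero. On $Z\cap E^{T'}$ we have $\varepsilon=0$ and the scalar equations
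$$\psi_{k-1,k}v_{k-1}=\delta_{\lambda_k,0}v_k\qquad(2\le k\le m).$$
Their leading monomials are pairwise coprime, so the codimension is at least $n+m-1$. This gives (W3). ∎

*Proof of sufficiency in 3.3.* Fix $N$ and a symmetrized monomial $h$ whose least exponents $c_p$ are admissible.

We first choose integers $y_p,w_p\ge0$ at the occupied sites $p=(i,s)$ such that
$$y_p+w_p=c_p+(s-\lambda_i)_+,\qquad d_iy_p+d_jw_{p'}\ge\min(|p|,|p'|),\tag{8}$$
the inequality holding whenever $p'$ is occupied, has colour $j$, and $i\to j$. Proceed along the arrows, taking each $w_{p'}\ge0$ as small as possible. By induction, $y_p$ is the minimum of $\lfloor\text{slack in (3)}/d_i\rfloor$ over chains of occupied sites ending at $p$. The roundings are compatible because $d$ changes at most once along a path. Admissibility therefore gives $y_p\ge0$.

Let $\varepsilon_N$ be nilpotent with one Jordan block $V_\sigma$ for each string. Let $\mathcal H$ be the space of $\psi$ solving the first equation of (7) at $\varepsilon_N$. Its $(\sigma,\tau)$ block has dimension $-B(\sigma,\tau)$. Put
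$$K=\bigoplus_\sigma\varepsilon_N^{y_\sigma}V_\sigma,\qquad K'=\bigoplus_\sigma\bigl(V_\sigma\cap\ker\varepsilon_N^{w_\sigma}\bigr).$$

By (8), $\varepsilon_j^{\lambda_j}K_j\subset K'_j$. Also $\psi K\subset K'$ for $\psi\in\mathcal H$. Indeed, by (7) and (8), the powers in a block of $\varepsilon_j^{w}\psi\varepsilon_i^{y}$ can be moved to one side, where they vanish.

The second equation of (7) is therefore a section of the trivial bundle with fibre $K'$ over $\mathcal H\times K$. It is equivariant for the Levi factor $\prod GL(N_p)\times\mathbb C^\times$ of the stabilizer of $\varepsilon_N$. Its localized top Chern class is supported on the fibre of $Z$ over $\varepsilon_N$. Modulo $\hbar$, the image of this class in $\mathcal H\times\bigoplus V_i$ is
$$\pm\prod_\sigma x_\sigma^{\min(y_\sigma,s_\sigma)+\min(w_\sigma,s_\sigma)}.$$
Multiplying by a symmetric polynomial, we obtain a class whose image modulo $\hbar$ is $h\prod x_\sigma^{(s_\sigma-\lambda_{i_\sigma})_+}$.

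Equivariant Chow groups do not see unipotent radicals. So this is a $\mathbb G$-equivariant class on the part of $Z$ over the orbit $O$ of $\varepsilon_N$. Extend it over $\overline O$, and let $\eta$ be its image in $E$.

For any $N'$, the point $(\varepsilon_{N'},0,0)$ is fixed by a torus $T_{N'}$. On its Lie algebra, the variables of each string of colour $i$ form a progression with difference $d_i\hbar$. If $N'>N$, then $\varepsilon_{N'}\notin\overline O$, so $\eta$ vanishes on $\operatorname{Lie}T_{N'}$.

On $\operatorname{Lie}T_N$, the class $\eta$ is the fibre class above times the Euler class of the normal space
$$\operatorname{coker}(\operatorname{ad}\varepsilon_N)\ \oplus\ \Bigl(\bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j)\Bigr)\big/\mathcal H .$$
The weights of this space are as follows.

- A string of length $s$ contributes $s$ nonzero multiples of $\hbar$.
- Two strings of the same colour contribute $2\min(s_\sigma,s_\tau)$ weights congruent to $\pm(x_\sigma-x_\tau)$ modulo $\hbar$.
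- Two strings of adjacent colours contribute $s_\sigma s_\tau+B(\sigma,\tau)$ such weights.

Divide by $\hbar^n$ and put $\hbar=0$. By 4.2 we get the numerator of a function in $\mathcal F_\gamma$. This function vanishes on $\Delta_{N'}$ for $N'>N$ and satisfies (5) with a nonzero multiple of $h$. ∎

## 5 Completion of the proof of Theorem 2.1

By 3.1, it remains to prove the following.

**Proposition 5.1.** *The right side of (4) is the number of admissible rigged configurations of weight $\lambda-\mu$.*

Choose $C$ so large that $\mathcal S$ supports every configuration of this weight. Order $I$ by distance from an end node with $d_i=1$, breaking ties arbitrarily. Each node $i$ then has at most one earlier neighbour, and $d_i$ divides $d_j$ for every later neighbour $j$.

Order $\mathcal S$ by decreasing $|p|$, breaking ties by the order on $I$. Throughout this section, $D$ is an initial segment of $\mathcal S$ and $p=(i,s)$ is the next site.

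Suppose $c$ is given on the sites of $\mathcal S$ of colours other than $i$, and satisfies (3) on chains avoiding $i$. Let $k(l)$ be the least nonnegative value of $c_{i,l}$ that satisfies all inequalities through $(i,l)$. By 2.3, $k(l)\le\Lambda$. Put $k(0)=0$ and $\kappa(l)=k(l)+(l-\lambda_i)_+$, and write $\partial^2$ for the central second difference.

**Lemma 5.2.** *Let $e(l)$ be the number of sites $p'\notin D$ of colour other than $i$ such that $c_{p'}<\Lambda$ and $Q_{i,l}$ occurs in the expression (2) for $1-z_{p'}$. Then*
$$\partial^2\kappa(l)+e(l)\ge-\delta_{l,s}\qquad(1\le l\le s).$$

*Proof.* The function $\kappa(l)$ is the maximum of $0$, $l-\lambda_i$, and one function
$$\Bigl\lceil\bigl(\min(d_il,|p'|)+\min(d_il,|p''|)-y\bigr)/d_i\Bigr\rceil$$
for each chain through colour $i$. Here $p'$ and $p''$ are the neighbouring sites in the chain, and absent neighbours are omitted. The number $y\ge0$ is the total slack of the two remaining pieces of the chain. This description is also valid at $l=0$. By 2.3, we need only consider chains whose other sites all have $c<\Lambda$.

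At most one of $|p'|,|p''|$ is not divisible by $d_i$. The displayed function is therefore a constant plus $\min(l,m')+\min(l,m'')$, where $m'$ is the floor or ceiling of $|p'|/d_i$, and likewise for $m''$. By (2), $Q_{i,m'}$ occurs in $1-z_{p'}$.

Choosing a function that attains the maximum at $l$ gives $\partial^2\kappa(l)\ge-\delta_{l,m'}-\delta_{l,m''}$. Neighbours outside $D$ are compensated by $e(l)$. If $p'\in D$, then $m'\ge s$, and equality forces the colour of $p'$ to precede $i$. Only one neighbour can have this property. ∎

*Proof of 5.1.* Give the $z_p$ their values from §1. We work in the completion of $\mathbb Z[u_j^{\pm1}]$ in the direction of lower weights, and write CT for the constant term. The key fact, as in [7], is that $Q_{j,l}^{\pm1}$ contains no negative power of $u_i$ when $j\ne i$.

For $p'=(j',s')$ and $l\ge0$, put $\beta_{p'}(j,l)=a_{jj'}(s'-d_jl/d_{j'})_+$. Substituting $Q_{j,m}=u_j^m\prod_{l<m}z_{j,l}^{m-l}$ in (2) gives
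$$1-z_{p'}=\prod_ju_j^{-\beta_{p'}(j,0)}\prod_{p''}z_{p''}^{-\beta_{p'}(p'')}.\tag{9}$$
Only sites with $|p''|<|p'|$ occur here. For $N$ supported on $D$, define
$$P^N(j,l)=\mu_j-(\lambda_j-l)_++\sum_{p'}N_{p'}\beta_{p'}(j,l),$$
$$G(D,N)=\prod_ju_j^{-P^N(j,0)}\prod_{p'\in\mathcal S\setminus D}z_{p'}^{-P^N(p')-1}.$$
All $P^N(j,0)$ vanish exactly when $\gamma(N)=\lambda-\mu$, and in that case $P^N(p')=P_{p'}$.

The binomial series and (9) give
$$z_p^k\,G(D,N)=\sum_{n\ge0}\binom{P^N(p)-k+n}{n}G(D\cup\{p\},N+n\delta_p).\tag{10}$$
Iterating (10) shows that the right side of (4) is $\mathrm{CT}\,(\Phi\,G(\emptyset,0))$.

We now interpolate between this constant term and the desired count. A *partial rigging* on $D$ is a configuration $N$ supported on $D$, with $P^N\ge0$ on $D$, together with riggings in $[0,P^N(p')]$ at each site $p'$. It defines $c_{p'}$ on $D$: take the least rigging if $N_{p'}>0$, and take $P^N(p')$ if $N_{p'}=0$. Put
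$$\Theta_D=\sum G(D,N)\prod_{p'\in\mathcal S\setminus D}\pi_{p'}(c_{p'}).$$
The sum is over partial riggings and admissible extensions of $c$ with values in $\{0,\dots,\Lambda\}$ outside $D$. In particular $\Theta_\emptyset=\Phi\,G(\emptyset,0)$.

*Step 1: $\mathrm{CT}\,\Theta_D=\mathrm{CT}\,\Theta_{D\cup\{p\}}$.* Fix the partial rigging on $D$ and the values of $c$ in colours other than $i$, subject to the inequalities among these data. Summing over the remaining values gives
$$G(D,N)\prod_{l=1}^sz_{i,l}^{k(l)}\prod_{p'\notin D,\ \text{colour}\ne i}\pi_{p'}(c_{p'}).\tag{11}$$
Put $a(l)=P^N(i,l)-k(l)$.

Suppose $a(s)\ge0$. The binomial coefficient in (10), with $k=k(s)$, counts the riggings of $n$ strings in $[k(s),P^N(p)]$. So (11) equals the corresponding part of $\Theta_{D\cup\{p\}}$.

Suppose $a(s)<0$. There is then no corresponding part, and we must show that (11) has constant term zero. If $|p|=C$, we would have $k(s)=0$ and $a(s)=\mu_i\ge0$. So $(i,s+1)\in D$, and admissibility there gives $a(s+1)\ge0$.

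Using (2), write (11) as a Laurent monomial in the $Q_{j,l}$. The factors $\pi_{p'}$ contribute only nonnegative powers of the $Q_{i,l}$, with exponent at least $e(l)$. The other factors of colour $i$ multiply to
$$u_i\,Q_{i,s+1}^{-a(s)-1}\,Q_{i,s}^{a(s+1)+1}\prod_{l=1}^sQ_{i,l}^{-\partial^2a(l)}.$$

The function $\beta_{p'}(i,\cdot)$ is concave unless $p'$ has colour $i$. Hence
$$-\partial^2a(l)\ge\partial^2\kappa(l)\quad\text{whenever }N_{i,l}=0.\tag{12}$$
This applies to every $l\le s$. By 5.2, the colour $i$ part of (11) is $u_i$ times a product of nonnegative powers of the $Q_{i,l}$. Thus (11) contains only positive powers of $u_i$, and its constant term is zero.

*Step 2: the empty sites impose no conditions.* By Step 1, (4) counts the rigged configurations for which $c$ is admissible when $c_p=P_p$ at the empty sites. We show that every admissible rigged configuration has this property.

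Lower $c_p$ from $\infty$ to $P_p$ at the empty sites, one at a time and in order. Suppose admissibility first fails at $p=(i,s)$, and define $a(l)=P_{i,l}-k(l)$ using the current $c$. As before, $a(s)<0\le a(s+1)$. Also $a(0)=0$, and $a(l)\ge0$ at occupied sites.

Every site counted by $e(l)$ is now occupied. By (9), the exponent of $Q_{i,l}$ in $1-z_{p'}$ is $-\partial^2\beta_{p'}(i,l)$. So at empty sites with $l\le s$, (12) improves to
$$-\partial^2a(l)\ge\partial^2\kappa(l)+e(l)\ge-\delta_{l,s}.$$
It follows that
$$a(s-1)\le2a(s)-a(s+1)+1\le a(s)<0.$$
Concavity keeps $a$ negative as $l$ decreases, until we reach an occupied site or $0$. This is a contradiction. ∎

The total multiplicity thus equals the sum of the upper bounds in 3.1(i). So each bound is attained, and Theorem 2.1 is proved.

## 6 Proof of Theorem 2.2

Case (a) follows from 1.1 and 2.1.

In the other cases, and for every regular weight of type $E$, we have $m_{\lambda-\alpha}(V)=0$ for $\alpha\in R_\Omega$. Indeed, this multiplicity may be computed in the subdiagram supporting $\alpha$ [6]. If that subdiagram is classical, the multiplicity vanishes by 1.1. The only other possibility is the whole diagram $F_4$, and then $\lambda-\alpha$ is not dominant in case (b).

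By induction on the height of $\alpha\in R_\Omega$, the vector $(f_\alpha t)v\in\overline V$ is killed by $\mathfrak n^+$, and hence is zero. So $M=M_\Omega(\lambda)$ maps onto $\overline V$. This proves the upper bound.

Let $J$ be the arm in (b), or the pair of nodes in (c). Let $\varpi_k$ be the fundamental coweights and $\mathrm{Gr}$ the affine Grassmannian of the adjoint group. The point $t^{\varpi_k}$ corresponds to an extremal vector $v_k$, of finite weight $\lambda_k\omega_k$, in an integrable highest weight module of level $d_k\lambda_k/r$. Put
$$T(\lambda)=U(\mathfrak g[t])\bigotimes_{k\in J}v_k.$$

Moura [17] showed that $\overline V$ maps onto the submodule generated by the top vector in the tensor product of the graded Kirillov–Reshetikhin modules of weights $\lambda_k\omega_k$. So $\overline V$ maps onto $T(\lambda)$. The next proposition therefore gives $\overline V\cong M$ and finishes the proof.

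**Proposition 6.1.** *In cases (b) and (c), $\dim M\le\dim T(\lambda)$.*

*Proof.* Put $\varphi(\alpha)=\max_{k\in J}\alpha(\varpi_k)$. Let $G$ be simply connected, and let $X^\circ$ be the $G[[t]]$-orbit of $(t^{\varpi_k})_{k\in J}$ in $\mathrm{Gr}^J$. Its dimension is $\sum_{\alpha>0}\varphi(\alpha)$. Let $X$ be its closure, and let $\mathcal L$ be the line bundle defined by $\bigotimes v_k$.

We use one fact about roots. Those with $\alpha_b$-coefficient $1$ are the sums of simple roots over connected subdiagrams containing $b$. Their root vectors generate all root vectors with positive $\alpha_b$-coefficient. Hence the coefficients of any such root increase weakly along each arm towards $b$.

*Step 1: $M^*$ embeds in $H^0(X^\circ,\mathcal L)$.* It suffices to show that $(f_\alpha t^m)v=0$ for $m\ge\varphi(\alpha)$. The stabilizer of the base point then acts on $v$ and on $\bigotimes v_k$ by the same character, and matrix coefficients give the embedding. Note that $f_l\otimes\mathbb C[t]$ kills $v$ for $l\notin J$.

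In case (b), roots not involving $\alpha_b$ lie in $R_\Omega$ or are supported outside $J$. Root vectors with $\alpha_b$-coefficient $1$ arise from those of $R_\Omega$ by bracketing with the $f_l$, $l\notin J$. The remaining relations follow by taking further brackets.

In case (c), use induction on the height of $\alpha$. We may assume $\varphi(\alpha)>0$. We may also assume $(\alpha,\alpha_l)\le0$ for $l\notin J$, since otherwise we can subtract $\alpha_l$.

Let $J=\{i,j\}$, and let $m\ge m'$ be the coefficients of $\alpha$ at $i$ and $j$. Let $\beta\in R_\Omega$ belong to the path joining them. Then $\alpha-(m-m')\alpha_i-m'\beta$ is a nonnegative combination of the $\alpha_l$ with $l\notin J$. Since $(\alpha,\alpha)>0$, either $m>m'$ and $(\alpha,\alpha_i)>0$, or $m'>0$ and $(\alpha,\beta)>0$. Subtracting $\alpha_i$ or $\beta$ gives zero or a positive root, and lowers $\varphi$ by one. This completes the induction.

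*Step 2: $X\setminus X^\circ$ has codimension at least $2$.* Order $J$ as $k_1,\dots,k_m$, towards $b$ in case (b) and in either way in case (c). For every $\alpha>0$, the sequence $\alpha(\varpi_{k_1}),\dots,\alpha(\varpi_{k_m})$ is unimodal.

Let $\delta$ be the sum of the dominant conjugates of $\varpi_{k_1}$ and of the successive differences $\varpi_{k_{l+1}}-\varpi_{k_l}$. Unimodality gives
$$\dim X=\langle\rho,\delta+\varpi_{k_m}\rangle.$$
The variety $X$ lies in the convolution variety with these steps. By semismallness [16], the locus whose last point lies in the orbit $\mathrm{Gr}^\nu$ has dimension at most $\langle\rho,\delta+\nu\rangle$. A fundamental coweight minus a simple coroot is never dominant. So the locus where the last point leaves $\mathrm{Gr}^{\varpi_{k_m}}$ has codimension at least $2$.

In case (b), the complement of this locus is $X^\circ$. Indeed, the fibre of $X^\circ$ over $t^{\varpi_b}$ is irreducible, contains the flag variety of $\mathfrak g_{J\setminus b}$, and has the same dimension. It is therefore closed.

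In case (c), we use both orders of $J$. It remains to see that $X^\circ$ is closed in $\mathrm{Gr}^{\varpi_i}\times\mathrm{Gr}^{\varpi_j}$. This product is an affine bundle over a product of partial flag varieties, and $X^\circ$ lies over the closed $G$-orbit. Its fibres are orbits of a unipotent group in an affine space, so they are closed.

*Step 3: $X$ is the image of a Bott–Samelson variety.* For small $\epsilon>0$, let $A_k$ be the alcove containing $(1-\epsilon)\varpi_k+\epsilon^2\rho^\vee$. The walls separating it from the fundamental alcove are $\alpha=l$, with $1\le l<\alpha(\varpi_k)$. In case (b), these sets of walls are nested.

In case (c), name the nodes so that $i$ precedes $j$ in the list $8,1,7,2,6,3,5,4$, in Bourbaki's numbering. The root tables show that $\alpha(\varpi_i)\le\alpha(\varpi_j)+1$ for all $\alpha>0$. Replace $A_j$ by the alcove containing $\varpi_j+\epsilon\rho^\vee$. The sets of walls are then nested in this case too.

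Thus a minimal gallery from the fundamental alcove passes through every $w_0A_k$, $k\in J$. Its Bott–Samelson variety $Y$ maps onto $X$, because the Iwahori orbit of $(t^{w_0\varpi_k})_k$ is dense in $X^\circ$.

By [14], the sections of a line bundle defined by dominant weights on a Bott–Samelson variety are dual to the corresponding generalized Demazure module. Here this says that $H^0(Y,\mathcal L)=T(\lambda)^*$.

By Step 2, every section on $X^\circ$ extends to the normalization of $X$, and so pulls back to $Y$. With Step 1, this gives
$$\dim M\le\dim H^0(X^\circ,\mathcal L)\le\dim T(\lambda).\qquad∎$$
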